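\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amscd}
\usepackage{times}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[The order of the Euler class]{The order of the Euler class of a virtually solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

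\begin{abstract}
Let $\G$ be a virtually solvable group of type $FP_\infty$, for instance a
polycyclic-by-finite group, and let $k$ be any field, of characteristic $p\ge 0$.
We study the order of the Euler class $[k_\G]\in G_0(k\G)$. We decide when it is
finite, determine its prime divisors, and give a closed formula for its $p$-part.
In particular, $[k_\G]=0$ if and only if all $k$-elementary subgroups of $\G$ have
infinite centralizer. For split nilpotent-by-finite groups the order is an induction
exponent of a single finite subgroup. Over each field, every positive integer occurs
as an order.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a group of type $FP_\infty$ and $k$ a field of characteristic $p\ge0$.
The trivial module $k_\G$ has a class $[k_\G]$ in the Grothendieck group $G_0(k\G)$ of
$k\G$-modules of type $FP_\infty$, the \emph{Euler class} of $\G$ over $k$.
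For finitely generated abelian-by-finite groups, Lorenz \cite{lorenz} proved that
$[k_\G]$ is torsion precisely when all $p$-regular elements of $\G$ have infinite
centralizer. He also showed that the order of $[k_\G]$ is a multiple of $|F|$ whenever
$F$ is a finite $p$-subgroup whose non-identity elements all have finite centralizer.
He raised two problems: to extend these results to polycyclic-by-finite groups and,
above all, to sharpen the lower bound. In this note we do both, and we replace the
bound by exact statements.

Call a finite subgroup of $\G$ \emph{isolated} if its centralizer in $\G$ is finite.
For a finite subgroup $F$, put
$$
I(F)=\sum_{\substack{H\le F\\ H\text{ not isolated}}}\ind_H^F G_0(kH)\ ,
$$
and let $a(F)$ denote the order of $[k_F]$ in $G_0(kF)/I(F)$. Thus $a(F)$ is an analog
of the Artin exponent. The remaining terms in the Theorem are explained after it.

\begin{thm}
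Let $\G$ be a virtually solvable group of type $FP_\infty$, let $k$ be a field of
characteristic $p\ge0$, and let $o$ be the order of $[k_\G]$ in $G_0(k\G)$. Then:
\begin{enumerate}
\item $o$ is finite if and only if no $p$-regular element generates an isolated subgroup.
In this case, $o$ divides the least common multiple of the orders of the isolated
subgroups.
\item A prime $\ell$ divides $o$ if and only if some $(k,\ell)$-elementary subgroup of
$\G$ is isolated. In particular, $[k_\G]=0$ if and only if every $k$-elementary subgroup
of $\G$ has infinite centralizer.
\item $a(F)$ divides $o$ for every finite subgroup $F$. If $\G=U\rtimes F$ with $U$
torsion-free nilpotent, then $o=a(F)$.
\item If $p>0$ and $o$ is finite, then the $p$-part of $o$ is the largest power of $p$
that divides the denominator of one of the rational numbers
$$
m(\cC)=q\sum_{P}\frac{w_q(P)}{|N_{Z(g)}(P)|}\ .
$$
Here $g$ ranges over the $p$-regular elements of $\G$, $q$ over $1,p,p^2,\dots$, and
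$\cC$ over the $q$-components of $Z(g)$. The sum is over representatives $P$ of the
$Z(g)$-conjugacy classes in $\cC$.
\end{enumerate}
\end{thm}

An element $g$ is \emph{$p$-regular} if its order $n$ is finite and invertible in $k$.
We then view $\Gal(k(\zeta_n)/k)$ as a subgroup of $(\bbZ/n)^\times$ and put
$$
Z(g)=\{x \mid xgx^{-1}=g^t\text{ for some }t\in\Gal(k(\zeta_n)/k)\}\ .
$$
A finite group is \emph{$(k,\ell)$-elementary} if it has the form
$\langle g\rangle\rtimes Q$, with $g$ a $p$-regular element of order prime to $\ell$ and
$Q$ an $\ell$-subgroup of $Z(g)$. It is \emph{$k$-elementary} if this holds for some
prime $\ell$, possibly $\ell=p$. When $k$ has enough roots of unity, $Z(g)$ is the
centralizer of $g$ and the product is direct.

A \emph{$q$-component} of a group $Z$ is an equivalence class of finite $p$-subgroups of
order $>q$, for the equivalence relation generated by inclusion and conjugacy in $Z$.
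If $P$ has order $qp^s$ and minimal number of generators $d$, then
$$
w_q(P)=(-1)^{s-1}p^{s(s-1)/2}\binom{d-1}{s-1}_{\!p}\ ,
$$
where the last factor is a Gaussian binomial coefficient, zero for $s>d$. We agree that
$1/\infty=0$ and that all integers divide $\infty$. If there are no components at all,
(d) says that $o$ is prime to $p$.

For a $p$-subgroup $F$ of an infinite group $\G$, the number $a(F)$ is the least index
in $F$ of a subgroup with infinite centralizer. So (a) and (c) contain the theorem of
\cite{lorenz}. Parts (b) and (c) suggest that $o$ might always be the least common
multiple of the $a(F)$. This is false in every characteristic. For $p>0$, there are even
crystallographic groups in which all $a(F)$ divide $p$ while $o$ is an arbitrarily large
power of $p$; see \ref{SS:gap} and \ref{SS:six}. For primes $\ell\ne p$ and non-split
groups we have no expression for the $\ell$-part of $o$ that is as explicit as (d), but
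Corollary~\ref{SS:formula} gives $o$ in all cases as a quotient of two determinantal
divisors.

As recorded in \cite{lorenz}, Kropholler and Moselle \cite{KM} obtained the finiteness
criterion in (a) for polycyclic-by-finite groups over $\bbQ$ from work of K.~S.~Brown
and of Moody \cite{moody}. General bounds on torsion in $G_0(k\G)$ are due to
K.~A.~Brown and Lorenz \cite{BL}. Leary \cite{leary} studied torsion Euler classes of
Poincar\'e duality groups and constructed groups of type $FL$ over $\bbC$ but not over
$\bbQ$. For the groups considered here, Mart\'{\i}nez-P\'erez \cite{MP} computed the
equivariant Euler characteristic in the Burnside group, and Lemma~\ref{SS:proper} is a
variant of that computation.

The lower bounds on $o$ rest on Wegner's proof \cite{wegner} of the Farrell--Jones
conjecture for virtually solvable groups. In Section~\ref{S:finite} we use it to
translate the problem into one about finite subgroups. Section~\ref{S:res} constructs a
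relative form of stable restriction, as proposed in \cite{lorenz}. Together with
Witt--Berman induction, this yields (a)--(c). Part (d) is proved in
Section~\ref{S:partd}.

\begin{notat}
Throughout, $\G$, $k$, $p$ and $o$ are as in the Theorem; type $FP_\infty$ for groups
refers to $\bbZ$. By \cite{kropholler}, $\G$ has a torsion-free solvable normal subgroup
$U$ of finite index. We put $G=\G/U$, so that finite subgroups of $\G$ embed in $G$.
Let $\omega$ be a complex root of unity whose order is the largest divisor $n$ of $|G|$
that is invertible in $k$, and put $T=\Gal(k(\zeta_n)/k)\subseteq(\bbZ/n)^\times$.
Characters are Brauer characters if $p>0$. They are $\bbZ[\omega]$-valued functions on
$p$-regular elements, and they are constant on the sets $g^T=\{g^t\mid t\in T\}$.
Note that $Z(g)$ is the normalizer of $g^T$. Note also that a finite subgroup is isolated
if and only if its normalizer is finite, and that finite overgroups of isolated subgroups
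are isolated.
\end{notat}


\section{Reduction to finite subgroups}\label{S:finite}

\subsection{Proper actions}\label{SS:proper}
By \cite{KMN}, there is a $\G$-CW-complex $X$ with finitely many orbits of cells and
finite stabilizers such that $X^H$ is contractible for all finite $H\le\G$. We call $X$ a
\emph{model} for $\G$. In particular, $\G$ has finitely many conjugacy classes $(H)$ of
finite subgroups. Let $B$ be the free abelian group on these classes, and put
$$
\beta=\sum_{\sigma\in\G\backslash X}(-1)^{\dim\sigma}(\G_\sigma)\ ,\qquad
u_H=\sum_{J\le H}|J|\,\mu(J,H)\,(J)\ ,
$$
where $\mu$ is the M\"obius function of the subgroup lattice of $H$. Let $n_K(H)$ denote
the number of $\G$-conjugates of $K$ that are contained in $H$.

\begin{lem}
For every finite subgroup $K$ of $\G$,
\begin{equation}\label{E:count}
\sum_{\sigma\in\G\backslash X}(-1)^{\dim\sigma}\frac{n_K(\G_\sigma)}{|\G_\sigma|}
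=\frac1{|N_\G(K)|}\ .
\end{equation}
Consequently, in $\bbQ\otimes B$,
\begin{equation}\label{E:beta}
\beta=\sum_{(H)\ \mathrm{isolated}}\frac{u_H}{|N_\G(H)|}\ .
\end{equation}
\end{lem}

\begin{proof}
Put $N=N_\G(K)$. The $N$-orbits on $(\G/H)^K$ correspond to the $H$-classes of conjugates
$K'\le H$ of $K$, and the stabilizers are isomorphic to $N_H(K')$. Hence there are finitely
many orbits, and the reciprocals of their stabilizer orders add up to $n_K(H)/|H|$.
So $X^K$ is a model for $N$, and the left side of \eqref{E:count} equals
$\chi\bigl((N\cap U)\backslash X^K\bigr)/[N:N\cap U]$. If $N$ is finite, this is $1/|N|$.
Otherwise, $(N\cap U)\backslash X^K$ is a finite aspherical complex whose fundamental
group has a nontrivial torsion-free abelian normal subgroup. Such a complex has Euler
characteristic $0$, by \cite{rosset}. This proves \eqref{E:count}.

The linear forms $(H)\mapsto n_K(H)/|H|$ form a triangular system, so they separate the
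points of $\bbQ\otimes B$. The form belonging to $K$ sends $u_H$ to
$\sum_{K'}\sum_{K'\le J\le H}\mu(J,H)$, with $K'$ running over the conjugates of $K$ in
$H$. This is $1$ if $(K)=(H)$ and $0$ otherwise. Now \eqref{E:beta} follows from
\eqref{E:count}.
\end{proof}

\subsection{Detecting the Euler class}\label{SS:detect}
Let $L(\G)=\colim_H G_0(kH)$ be the direct sum of the groups $G_0(kH)$, for all finite
$H\le\G$, modulo the relations that identify a class with its $\G$-conjugates and with its
inductions to larger finite subgroups. Induction gives a map
$\alpha\colon L(\G)\to G_0(k\G)$; this is the map studied in \cite{moody} and \cite{BL}.
Let $\e=\e_\G$ be the image of $\beta$ under $B\to L(\G)$, $(H)\mapsto[k_H]$. The augmented
cellular chain complex of $X$ shows that $\alpha(\e)=[k_\G]$.

\begin{prop}
The map $\alpha$ is injective. Hence $o$ is the order of $\e$.
\end{prop}

When $\G$ has no $p$-torsion, this is a known consequence of the Farrell--Jones
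conjecture; see \cite{BLR}. To allow $p$-torsion, we first change the coefficient ring by
the splitting principle of equivariant $K$-theory.

\begin{proof}
Embed $G$ in some $\GL_n(k)$. Let $Y$ be the quotient of $\GL_n$ by its diagonal torus,
that is, the smooth affine variety of ordered decompositions
$L_1\oplus\dots\oplus L_n$ of $n$-space into lines. Put $R=k[Y]$. For $\Delta\le\G$, let
$R*\Delta$ denote the skew group ring, with $\Delta$ acting through $G$.

The stabilizer $G_y$ of a point $y\in Y(\bar k)$ is diagonalizable, so $|G_y|\neq0$ in $k$.
A function that is $1$ at $y$ and $0$ on the rest of the orbit has $G$-trace $|G_y|$ at $y$.
Thus the traces of the elements of $R$ have no common zero. They form an ideal of $R^G$,
and $R$ is integral over $R^G$, so some element of $R$ has trace $1$. The same then holds
for all subgroups of $G$. Averaging with such an element shows that an $R*\Delta$-module is
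projective if it is projective over $R*(\Delta\cap U)$.

It follows that $R*H$ is noetherian of finite global dimension for finite $H$. Also, if $M$
is a $k\G$-module of type $FP_\infty$, then some finitely generated syzygy $M'$ of $M$ is
projective over $kU$, because $U$ acts freely on $X$. So $R\otimes_kM'$ is projective over
$R*\G$, and $R\otimes_kM$ has a finite resolution by finitely generated projectives. The exact
functor $R\otimes_k(\,.\,)$ therefore gives a commutative square
$$
\begin{CD}
L(\G) @>{\alpha}>> G_0(k\G)\\
@V{\iota}VV @VVV\\
\colim_H K_0(R*H) @>{\alpha'}>> K_0(R*\G)\ .
\end{CD}
$$
It suffices to show that $\alpha'$ and $\iota$ are injective.

By \cite[Theorem 1.1]{wegner}, the $K$-theoretic assembly map of $\G$ for the family of
virtually cyclic subgroups is an isomorphism, with coefficients in any additive
$\G$-category. This covers skew group rings \cite[Section 6]{BR}. By
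\cite[Introduction]{DQR}, the family can be reduced to the finite subgroups and the
subgroups $H\rtimes\bbZ$ with $H$ finite. Now $R*(H\rtimes\bbZ)$ is a skew Laurent
extension of the regular noetherian ring $R*H$, so its Nil-terms vanish
\cite[Theorem 4]{waldhausen}. By the transitivity principle, as in the proof of
\cite[Proposition 2.14]{LR}, the assembly map for the family of finite subgroups is an
isomorphism. The rings $R*H$ have no negative $K$-groups. Hence the equivariant
Atiyah--Hirzebruch spectral sequence identifies this assembly map in degree $0$ with
$\alpha'$. So $\alpha'$ is bijective.

Finally, $K_0(R*H)$ is the Grothendieck group $G_0^H(Y)$ of $H$-equivariant coherent sheaves
on $Y$. Let $\pi\colon Y\to\mathcal B$ be the map to the variety of complete flags given by
$V_j=L_1\oplus\dots\oplus L_j$. Choosing the complements $L_j$ one at a time writes $\pi$ as
a composite of $G$-equivariant torsors under the equivariant vector bundles
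$\Hom(V_j/V_{j-1},V_{j-1})$. Pullback along such a torsor is an isomorphism on equivariant
$G$-theory \cite[Theorem 4.1]{thomason}. So we have maps
$$
G_0^H(Y)\xrightarrow{\ (\pi^*)^{-1}\ }G_0^H(\mathcal B)
\xrightarrow{\ \sum(-1)^i[H^i(\mathcal B,\,.\,)]\ }G_0(kH)\ .
$$
They commute with conjugation and with induction, an induced sheaf being a finite direct sum
of translates. The structure sheaf of $\mathcal B$ has cohomology $k$, concentrated in degree
$0$, so the composite sends $[R\otimes_kV]$ to $[V]$. Passing to colimits gives a left inverse
of $\iota$.
\end{proof}

\subsection{A general formula}\label{SS:formula}
Take as generators of $L(\G)$ the simple $kH$-modules, with $H$ running over representatives
of the classes $(H)$. Conjugation and induction impose finitely many distinct relations.
Write them as the columns of an integer matrix $A$, of rank $r$ say. Let $e$ be the integer
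column that represents $\e$ and is obtained by collecting terms in \eqref{E:beta}. Let $d_r$
denote the greatest common divisor of the $r\times r$ minors of a matrix, with $d_0=1$.

\begin{cor}
If $o$ is finite, then $o=d_r(A)/d_r(A\,|\,e)$.
\end{cor}

\begin{proof}
The numerator and denominator are the orders of the torsion subgroups of $L(\G)$ and of
$L(\G)/\bbZ\e$.
\end{proof}


\section{Relative stable restriction}\label{S:res}

\noindent\emph{Throughout this section, $F$ is a finite subgroup of $\G$.}

\subsection{Virtual $F$-sets}\label{SS:marks}
Let $\mathcal U$ be a set of subgroups of $F$ that is closed under conjugation and under
passage to overgroups. Suppose that the virtual $F$-set $\sum_{(K)}c_K[F/K]$ has $0$ fixed
points, counted with multiplicity, under each member of $\mathcal U$. Then $c_K=0$ for all
$K\in\mathcal U$. Indeed, a maximal $K\in\mathcal U$ with $c_K\ne0$ would have
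$c_K[N_F(K):K]$ fixed points.

\subsection{The restriction map}\label{SS:rho}
Let $H\le\G$ be finite and let $V$ be a finite-dimensional $kH$-module. Write
$k\G\otimes_{kH}V=\bigoplus_{x\in\G/H}V_x$. If $K$ is isolated, then $(\G/H)^K$ is finite,
because the finite group $N_\G(K)$ has finitely many orbits on it. So there is a finite
$F$-stable set $S\subseteq\G/H$ that contains all $x$ with $F_x$ isolated. Put
$$
\rho_F(V)=\Bigl[\bigoplus_{x\in S}V_x\Bigr]\in G_0(kF)/I(F)\ .
$$
Enlarging $S$ adds modules induced from non-isolated subgroups, so the choice of $S$ does
not matter.

\begin{lem}
This defines a homomorphism $\rho_F\colon L(\G)\to G_0(kF)/I(F)$ with $\rho_F(\e)=[k_F]$.
Hence $a(F)$ divides $o$.
\end{lem}

\begin{proof}
Clearly, $\rho_F(V)$ is additive in $V$ and unchanged under conjugation of $(H,V)$. It is
unchanged under induction to $H'\ge H$, since we may take for $S$ the preimage of a large
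finite subset of $\G/H'$. So $\rho_F$ is defined on $L(\G)$.

Let $X^\circ$ be the union of the $X^K$ for all isolated $K\le F$. This is a finite
$F$-complex. Let $\xi$ be the alternating sum of its $F$-sets of cells. Then $\rho_F(\e)$ is
the class of the virtual permutation module $k\xi$. An isolated subgroup $K\le F$ has
$\chi(X^K)=1$ fixed point on $\xi$. By \ref{SS:marks}, only non-isolated stabilizers occur in
$\xi-[F/F]$. Thus $\rho_F(\e)=[k_F]$, and Proposition~\ref{SS:detect} gives the last
assertion.
\end{proof}


\section{Proof of the Theorem, parts (\textnormal{a})--(\textnormal{c})}\label{S:abc}

\subsection{Part (a)}\label{SS:a}
Suppose that $g$ is $p$-regular and $F=\langle g\rangle$ is isolated. Then all characters in
$I(F)$ vanish at $g$. So $a(F)=\infty$, and $o=\infty$ by Lemma~\ref{SS:rho}.

Now suppose that there is no such $g$, and let $H$ be isolated. The image of $u_H$ in $L(\G)$
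is represented by $\sum_J|J|\mu(J,H)\,[k[H/J]]\in G_0(kH)$. At a $p$-regular element
$g\in H$, this has the character value
$$
\sum_{x\in H}\ \sum_{\langle x^{-1}gx\rangle\le J\le H}\mu(J,H)=0\ ,
$$
because $\langle g\rangle\ne H$. So $u_H$ maps to $0$. Let $n$ be the least common multiple of
the orders of the isolated subgroups. Since $N_\G(H)$ is isolated along with $H$, formula
\eqref{E:beta} writes $n\beta$ as an integral combination of the $u_H$. Hence $n\e=0$, which
proves (a).

\subsection{Inflation}\label{SS:infl}
Tensoring with a finite-dimensional $k\G$-module preserves exactness and type $FP_\infty$. In
particular, there is an inflation map $G_0(kG)\to G_0(k\G)$, which sends $[k_G]$ to $[k_\G]$.

\begin{lem}
Let $E=\Delta/U$ be a subgroup of $G$ such that $\Delta$ contains no isolated subgroup. Then
inflation is zero on $\ind_E^GG_0(kE)$.
\end{lem}

\begin{proof}
As $\Delta$ has finite index, its finite subgroups have infinite centralizers in $\Delta$ as
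well. Formula \eqref{E:beta} for $\Delta$ gives $[k_\Delta]=0$. Tensoring with a
finite-dimensional $kE$-module $V$, we obtain $[V]=0$ in $G_0(k\Delta)$. Now induce to $\G$.
\end{proof}

\subsection{Part (b)}\label{SS:b}
Suppose that $F=\langle g\rangle\rtimes Q$ is $(k,\ell)$-elementary and isolated. Let $\psi$ be
a character of a proper subgroup $H$ of $F$. If $g\notin H$, then $\ind_H^F\psi$ vanishes at
$g$. If $g\in H$, then $\ell$ divides $[F:H]$, and $(\ind_H^F\psi)(g)=[F:H]\psi(g)$ because all
$F$-conjugates of $g$ lie in $g^T$. So the characters in $I(F)$ take values in
$\ell\,\bbZ[\omega]$ at $g$. Thus $\ell$ divides $a(F)$, and hence $o$.

For the converse, we use the Witt--Berman theorem in the following form: \emph{the ideal $J$ of
$G_0(kG)$ induced from the $(k,\ell)$-elementary subgroups has finite index prime to $\ell$.}
We recall the argument, which works in all characteristics. If the assertion fails, then $J$
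and $\ell$ lie in a common maximal ideal. By lying over, there are a $p$-regular $g\in G$ and a
prime $\mathfrak l$ of $\bbZ[\omega]$ above $\ell$ such that $\psi(g)\in\mathfrak l$ for all
$\psi\in J$. Replacing $g$ by its $\ell$-regular part does not change character values modulo
$\mathfrak l$, so we may assume that the order $n$ of $g$ is prime to $\ell$. Form $Z(g)$ in $G$,
let $Q$ be a Sylow $\ell$-subgroup of it, and put $E=\langle g\rangle Q$. Each simple
$k\langle g\rangle$-module is a cyclotomic extension field of $k$, and it extends to $E$ with $Q$
acting by Galois automorphisms. The function on $\langle g\rangle$ that is $n$ on $g^T$ and $0$
elsewhere is a $\bbZ[\omega]$-combination of the characters of these modules. So it extends to
some $\psi\in\bbZ[\omega]\otimes G_0(kE)$. But
$(\ind_E^G\psi)(g)=n[Z(g):E]\notin\mathfrak l$, a contradiction.

Now assume that no $(k,\ell)$-elementary subgroup of $\G$ is isolated. If $E=\Delta/U$ is
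$(k,\ell)$-elementary, then so are the finite subgroups of $\Delta$, since they embed in $E$. By
Lemma~\ref{SS:infl}, inflation is zero on $J$. Hence $o$ is finite and prime to $\ell$. This
proves (b).

\subsection{Part (c)}\label{SS:c}
The first assertion is Lemma~\ref{SS:rho}. Let $\G=U\rtimes F$ with $U$ torsion-free nilpotent,
so that $G=F$. Let $\mathfrak u$ be the Lie algebra of the rational Mal'cev completion of $U$.
Each element of the completion has a positive power in $U$. So a finite subgroup $K$ of $\G$ is
isolated if and only if $\mathfrak u^K=0$. By Maschke's theorem, this can be tested on the lower
central factors of $\mathfrak u$, where $U$ acts trivially. Thus whether $K$ is isolated depends
only on the image of $K$ in $G$.

It follows that $UH$ has no isolated subgroup if $H\le F$ is not isolated. By
Lemma~\ref{SS:infl}, inflation is zero on $I(F)$. So $o$ divides $a(F)$, and (c) is proved.


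\section{Proof of the Theorem, part (\textnormal{d})}\label{S:partd}

\noindent\emph{Throughout this section, $p>0$. We put $\cO=\bbZ_p[\omega]$, a discrete valuation
ring with maximal ideal $p\cO$, and we write $\cK$ for its field of fractions.}

\subsection{Separating the $p$-regular classes}\label{SS:split}
For $Z\le\G$, let $D(Z)$ be the $\cO$-module with one generator $\{H\}$ for each conjugacy class
of finite subgroups $H$ of $Z$, and with relations $\{H\}=[H':H]\{H'\}$ for $H\le H'$. If $g$ is
$p$-regular, then $Z(g)$ has finite index in $N_\G(\langle g\rangle)$, so $X^g$ is a model for
$Z(g)$. Put
$$
\e_g=\sum_{\sigma\in Z(g)\backslash X^g}(-1)^{\dim\sigma}\{Z(g)_\sigma\}\in D(Z(g))\ .
$$

\begin{lem}
Let $g^T$ run over representatives of the $\G$-conjugacy classes of sets of this form. There is
an isomorphism $\cO\otimes L(\G)\simeq\bigoplus_gD(Z(g))$ that sends $\e$ to $(\e_g)_g$.
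\end{lem}

\begin{proof}
Let $H$ be a finite subgroup. Its absolutely irreducible Brauer characters are linearly
independent modulo $p$, so they form a basis of the $\cO$-valued class functions on $p$-regular
elements. The characters of the simple $kH$-modules are the $T$-orbit sums of this basis. (See
\cite[9.21, 9.22 and Chapter 15]{isaacs}.) Hence $\cO\otimes G_0(kH)$ consists of all
$T$-invariant $\cO$-valued class functions. It has a basis formed by the characteristic
functions $\delta_{H,g}$ of the sets $\bigcup_{h\in H}hg^Th^{-1}$. For $H\le H'$, the formula for
induced characters gives
$$
\ind_H^{H'}\delta_{H,g}=[H'\cap Z(g):H\cap Z(g)]\,\delta_{H',g}\ .
$$
So $\cO\otimes L(\G)$ is a direct sum over the conjugacy classes of sets $g^T$. The summand for
$g$ is generated by the $\delta_{H,g}$ with $g\in H$, subject to the displayed relations and to
conjugation by $Z(g)$. It maps to $D(Z(g))$ by $\delta_{H,g}\mapsto\{H\cap Z(g)\}$, and an
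inverse is given by $\{H\}\mapsto[\langle g\rangle H:H]\,\delta_{\langle g\rangle H,g}$.

Finally, $[k_H]$ is the sum of all the basis functions for $H$. Those belonging to
$\G$-conjugates of $g^T$ correspond to the $Z(g)$-orbits on $(\G/H)^g$, and the one for the orbit
of $x$ maps to $\{Z(g)_x\}$. This identifies the image of $\e$.
\end{proof}

\subsection{Components}\label{SS:comp}
Let $\cC$ be a $q$-component of $Z$. Say that a finite subgroup $H$ of $Z$ \emph{meets} $\cC$ if it
contains a member of $\cC$. By Sylow's theorem, all $p$-subgroups of $H$ of order $>q$ then belong
to $\cC$. Define an $\cO$-linear map
$$
\varphi_\cC\colon D(Z)\to\cK/\cO\ ,\qquad
\{H\}\mapsto\begin{cases}q/|H|&\text{if $H$ meets $\cC$,}\\0&\text{otherwise.}\end{cases}
$$
This respects the relations. Indeed, if $H\le H'$ and only $H'$ meets $\cC$, then $|H|_p\le q$, and
so $[H':H]\,q/|H'|=q/|H|\in\cO$.

\begin{lem}
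A torsion element $x\in D(Z)$ is zero if $\varphi_\cC(x)=0$ for all $q$ and all $q$-components
$\cC$.
\end{lem}

\begin{proof}
Sylow subgroups have index prime to $p$, so we can write $x=\sum c_P\{P\}$ with $p$-subgroups $P$.
Do this so that the largest order $p^r$ that occurs is as small as possible. Suppose that $r>0$,
and put $q=p^{r-1}$. The defining relations show that $(|P|/p^r)\{P\}$ has the same value $y_\cC$
for all $P$ in a given $q$-component $\cC$. So the terms of $x$ with $P\in\cC$, if there are any,
add up to $c\,y_\cC=c\{P\}$ with $c\in\cO$ and $|P|=p^r$. From $\varphi_\cC(x)=0$ we get
$c\in p\cO$. But $p\{P\}=\{P_0\}$ for a subgroup $P_0$ of index $p$ in $P$. Thus all terms of
order $p^r$ can be removed, contrary to our choice.

Hence $x=c\{1\}$. The homomorphism $D(Z)\to\cK$, $\{H\}\mapsto1/|H|$, sends $x$ to $c$. As $x$ is
torsion, $c=0$.
\end{proof}

\subsection{A congruence}\label{SS:cong}
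The next lemma is a Sylow-type congruence of the kind studied by Brown and Th\'evenaz \cite{BT}.
We include the short proof.

\begin{lem}
Let $H$ be a finite group with $|H|_p>q$, and let $\mathcal P$ be the poset of its $p$-subgroups of
order $>q$. Then $\sum_{P\in\mathcal P}w_q(P)\equiv1$ modulo $|H|_p/q$.
\end{lem}

\begin{proof}
Let $P$ have order $qp^s$ and minimal number of generators $d$. For $J$ of index $p^j$ in $P$, one
has $\mu(J,P)=(-1)^jp^{j(j-1)/2}$ if $J$ contains the Frattini subgroup, and $\mu(J,P)=0$ otherwise
\cite{hall}. Therefore,
$$
\sum_{J\in\mathcal P,\ J\le P}\mu(J,P)=\sum_{j=0}^{s-1}(-1)^jp^{j(j-1)/2}\binom dj_{\!p}=w_q(P)\ .
$$
The last equality follows by induction on $s$ from
$\binom ds_{p}=\binom{d-1}{s-1}_{p}+p^s\binom{d-1}s_{p}$. Since $\mu(J,P)$ is the alternating count
of chains from $J$ to $P$, the sum in the lemma is the Euler characteristic of $\mathcal P$.

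Let a Sylow $p$-subgroup $S$ of $H$ act on $\mathcal P$ by conjugation, and let $\xi$ be the
alternating sum of the $S$-sets of chains. If $Q\le S$ has order $>q$, then $\mathcal P^Q$ is
contractible via $P\le PQ\ge Q$. By \ref{SS:marks}, all orbits that occur in $\xi-[S/S]$ have
stabilizers of order at most $q$. So their sizes are divisible by $|S|/q$.
\end{proof}

\subsection{Conclusion}
Assume that $o$ is finite. Its $p$-part is the order of $\e$ in $\cO\otimes L(\G)$. By
Lemmas~\ref{SS:split} and \ref{SS:comp}, this is the largest order of an element
$\varphi_\cC(\e_g)\in\cK/\cO$. Put $Z=Z(g)$. By Lemma~\ref{SS:cong},
$$
\varphi_\cC(\{H\})\equiv\frac q{|H|}\sum_{P\in\cC,\ P\le H}w_q(P)\pmod{\cO}
$$
for every finite $H\le Z$. Insert this in the definition of $\e_g$ and sort the subgroups $P$ into
$Z$-conjugacy classes. Formula \eqref{E:count}, for the group $Z$ and its model $X^g$, then gives
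$\varphi_\cC(\e_g)\equiv m(\cC)$. The order of $m(\cC)$ in $\cK/\cO$ is the $p$-part of its
denominator. This proves (d).


\section{Some comments and examples}\label{S:comments}

For a crystallographic group, Euclidean space with an equivariant cell structure is a model. A
finite subgroup is isolated exactly when its linear action has no nonzero fixed vector.

\subsection{Finite free resolutions}\label{SS:FL}
Recall that $\G$ is of type $FL$ over $k$ if $k_\G$ has a finite resolution by finitely generated
free modules. We have:
\begin{quote}
\emph{A group $\G\neq1$ as in the Theorem is of type $FL$ over $k$ if and only if it has no element
of order $p$ and all its $k$-elementary subgroups have infinite centralizer.}
\end{quote}
Indeed, $p$-torsion forces infinite projective dimension. Without $p$-torsion, $k\G$ has finite
global dimension and $G_0(k\G)=K_0(k\G)$. Type $FL$ then means that $[k_\G]=r[k\G]$ for some
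$r\in\bbZ$. Restriction to $U$ gives $r|G|=\chi(U)$, which forces $r=0$ when $\G\ne1$. Now apply
(b).

For example, let $S_3$ act on $\bbZ^3$ by the permutation representation twisted by the sign. The
isolated subgroups of $\bbZ^3\rtimes S_3$ are those of order $6$. By (a) and (b), $o=2$ if
$x^2+x+1$ is irreducible over $k$, and $o=1$ otherwise. So this group is of type $FL$ over $\bbC$
but not over $\bbQ$, the phenomenon found in \cite{leary}.

\subsection{All orders occur}\label{SS:all}
We claim:
\begin{quote}
\emph{For every field $k$ and every $n\ge1$, some split crystallographic group has $o=n$.}
\end{quote}
Suppose that a finite group $H$ has a quotient $H/H_*\simeq(\bbZ/\ell)^2$, and let
$H_0,\dots,H_\ell$ be the subgroups of index $\ell$ above $H_*$. Comparing characters gives
\begin{equation}\label{E:rel}
\ell\,[k_H]=\sum_{i=0}^\ell[k[H/H_i]]-[k[H/H_*]]\ .
\end{equation}

For $n=1$, take $\G=\bbZ$. Next let $n=\ell^r>1$, and let $F_0=(\bbZ/n)^2$ act on
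$A_\ell=\bigoplus_\lambda\bbZ[\zeta_n]$, with one summand for each epimorphism
$\lambda\colon F_0\to\langle\zeta_n\rangle\subseteq\bbC^\times$. The non-isolated subgroups of $F_0$
are the cyclic ones. Their indices are multiples of $n$, so $n$ divides $a(F_0)$. For $H\le F_0$, we
have $a(H)=1$ if $H$ is cyclic. Otherwise, by \eqref{E:rel}, $a(H)$ divides $\ell$ times the least
common multiple of the $a(H')$ with $H'<H$. So all $a(H)$ are powers of $\ell$, and a minimal
subgroup $F_\ell\le F_0$ with $n\mid a(F_\ell)$ has $a(F_\ell)=n$.

For general $n$, choose $(F_\ell,A_\ell)$ for each prime power factor of $n$, and put
$F=\prod F_\ell$ and $\G=(\bigotimes A_\ell)\rtimes F$. A subgroup $\prod H_\ell$ has a nonzero fixed
vector if and only if each $H_\ell$ has one in $A_\ell$. By (c), every $a(F_\ell)$ divides $o=a(F)$.
Taking the outer tensor product of the elements $a(F_\ell)[k_{F_\ell}]\in I(F_\ell)$ gives
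$n[k_F]\in I(F)$. Hence $o=n$.

\subsection{The numbers $a(F)$ do not bound the order}\label{SS:gap}
Assume that $p>0$. We claim:
\begin{quote}
\emph{For every $n\ge1$, there is a crystallographic group with $o=p^n$ in which $a(F)$ divides $p$
for all finite subgroups $F$.}
\end{quote}

\subsubsection{The group}
Let $\zeta\in\bbC$ be a primitive $p$-th root of unity, and put $\Lambda=\bbZ[\zeta]$,
$\Lambda'=(1-\zeta)\Lambda$ and $E=\bbR\otimes\Lambda$. Let
$D=\Lambda'\rtimes\langle\zeta\rangle$ act affinely on $E$. The points with nontrivial stabilizer are
those of $\Lambda$. Put $m=p^{n-1}$ and let $W=D^m$ act on $E^m$, with translation subgroup
$A=(\Lambda')^m$. The map
$$
h(z_1,\dots,z_m)=(\zeta z_m+1,z_1,\dots,z_{m-1})
$$
has order $p^n$ and normalizes $W$, and $h^m\notin W$. Put $\Delta=W\rtimes\langle h\rangle$.

Let $\Sigma_0\subset E^m$ be the set of points with nontrivial stabilizer in $W$, that is, with some
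coordinate in $\Lambda$. An element of $Wh^m$ changes such a coordinate by $1$ modulo $\Lambda'$. Every
nontrivial subgroup of $\langle h\rangle$ contains $h^m$, so $\Delta_z\le W$ for all $z\in\Sigma_0$. As
finite groups have fixed points, each finite subgroup of $\Delta$ either lies in $W$ or meets $W$
trivially.

Let $Y$ be the disjoint union of the finite $\Delta$-sets $\Delta/AJ$, where $J$ represents the
conjugacy classes of finite subgroups with $J\cap W=1$. Since $W\cap AJ=A$ is torsion-free, finite
subgroups of $W$ act freely on $Y$. All other finite subgroups of $\Delta$ fix a point of $Y$. Our
group is
$$
\G=D^Y\rtimes\Delta\ ,\quad\text{acting on } X=E^Y\times E^m\ ,
$$
where $\Delta$ permutes the factors indexed by $Y$. We take $U=(\Lambda')^Y\times A$, so that $G$ is a
$p$-group.

\subsubsection{Upper bounds}
Let $F\le\G$ be finite. Its image in $\Delta$ lies in $W$ or fixes a point of $Y$. In either case, the
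linear action of $F$ preserves one of the factors $E$ of $X$ and acts on it through
$\langle\zeta\rangle$. So $F$ has a non-isolated subgroup of index at most $p$, and $a(F)$ divides $p$.

The elements of $\G$ whose linear parts fix $(1,0,\dots,0)\in E^m$ form a subgroup of index $p^n$ that
contains $U$ and has no isolated subgroups. Since $G_0(kG)=\bbZ[k_G]$, Lemma~\ref{SS:infl} gives
$p^n[k_\G]=0$.

\subsubsection{The lower bound}
Put $q=p^{|Y|}$ and $\Sigma=(\Lambda')^Y\times\Sigma_0$, a $\G$-stable subset of $X$. For
$z\in\Sigma_0$, the stabilizer of $(0,z)$ is $\langle\zeta\rangle^Y\rtimes\Delta_z$, of order
$q|\Delta_z|>q$. Let $K$ be a subgroup of this stabilizer with $|K|>q$, and let $(y',z')$ be any fixed
point of $K$. The image $\overline K\le W$ of $K$ in $\Delta$ is nontrivial, so $z'\in\Sigma_0$. If
$y'\ne0$, then the support of $y'$ contains a free $\overline K$-orbit, and the kernel of
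$K\to\overline K$ is trivial in these coordinates. This would give
$|K|\le|\overline K|\,p^{|Y|-|\overline K|}<q$. Hence $y'=0$, and $X^K\subseteq\Sigma$.

It follows that $\Sigma$ is a subcomplex, that the subgroups of order $>q$ with a fixed point in
$\Sigma$ form a union of $q$-components $\cC$ of $\G$, and that $\G_\sigma$ meets one of these
components exactly when $\sigma\subseteq\Sigma$. Summing over them, we obtain
$$
\sum_\cC\varphi_\cC(\e_1)\equiv\sum_{\sigma\in\Delta\backslash\Sigma_0}
\frac{(-1)^{\dim\sigma}}{|\Delta_\sigma|}
=\frac{\chi(\Sigma_0/A)}{[\Delta:A]}=\frac{-(-p)^m}{p^{m+n}}=\pm\frac1{p^n}\ .
$$
Here we used that the complement of $\Sigma_0/A$ in the torus $E^m/A$ is a product of $m$ tori with
$p$ punctures each, so that its Euler characteristic with compact supports is $(-p)^m$. Thus $o=p^n$.

\subsection{An example at a prime other than $p$}\label{SS:six}
Assume that $p\ne2$; the case $p=0$ is allowed. We claim:
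\begin{quote}
\emph{There is a six-dimensional crystallographic group in which all $a(F)$ divide $2$, while $o$ is
finite and divisible by $4$.}
\end{quote}

\subsubsection{The group}
Let $\G_0=\bbZ^3\rtimes V_4$, where $V_4$ is the group of diagonal sign matrices of determinant $1$.
The translation $u$ by $(\frac12,\frac12,\frac12)$ normalizes $\G_0$. Each element of $V_4$ fixes a
coordinate, so the coset $u\G_0$ contains no torsion element. Put $h(y,z)=(uz,y)$ on
$\bbR^3\times\bbR^3$, and let $\G=\langle\G_0\times\G_0,h\rangle$. Then $\G/(\G_0\times\G_0)$ is cyclic
of order $4$, and $h^2=(u,u)$. Hence every finite subgroup $F$ of $\G$ lies in $\G_0\times\G_0$.

If the linear action of $F$ on the first factor is through a proper subgroup of $V_4$, then $F$ is not
isolated. Otherwise, \eqref{E:rel} shows that $a(F)$ divides $2$. By (a), the Euler classes of $\G$ and
of $\G_0$ have finite order.

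Put $M=L(\G_0)$, on which $u$ acts as an involution. Each finite subgroup of $\G_0\times\G_0$ lies in a
smallest product subgroup $H_1\times H_2$, and $G_0(k[H_1\times H_2])=G_0(kH_1)\otimes G_0(kH_2)$. So
$L(\G_0\times\G_0)=M\otimes M$, and $L(\G)$ is the quotient of this group by the relations
$m\otimes m'=um'\otimes m$.

Give $\bbR^3$ a $\langle\G_0,u\rangle$-CW-structure. Then $u$ permutes the $\G_0$-orbits of cells in
pairs. Choose one orbit from each pair, and let $x\in M$ be the part of the sum defining $\e_{\G_0}$ that
comes from the chosen orbits. Each $\G$-orbit of product cells in $\bbR^6$ contains exactly one product of
two chosen orbits. Thus
$$
\e_{\G_0}=x+ux\ ,\qquad \e_\G=x\otimes x\ .
$$

\subsubsection{An invariant of order $4$}
The conjugacy classes of maximal finite subgroups of $\G_0$ are represented by the stabilizers $F_v$ of the
vertices $v$ of the cube $[0,\frac12]^3$. The classes of involutions correspond to the edges of the cube.
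The group $F_v$ contains one element of the class $e$ if $v$ is an end of $e$, and none otherwise.

Let $\tau_v\colon M\to\bbZ/2$ be $\rho_{F_v}$ followed by dimension modulo $2$. On $G_0(kF_w)$, this is the
dimension modulo $2$ if $w=v$, and it is zero otherwise. For a class of involutions $e$, define
$c_e\colon M\to\bbZ$ by sending a character $\psi$ of $H$ to $\frac4{|H|}\sum_{g\in H\cap e}\psi(g)$. This is
compatible with induction by Frobenius reciprocity. Evaluating on the linear characters of the groups $F_w$
shows that $c_e\equiv\tau_v+\tau_{v'}$ modulo $2$, where $v$ and $v'$ are the ends of $e$.

Put $\tau=\tau_0$. Then $\tau u$ is the map belonging to the opposite vertex. Let $c$ be the sum of the $c_e$
along a path from $0$ to that vertex. Then $c\equiv\tau+\tau u\equiv cu$ modulo $2$. So $\xi=(c-cu)/2$ and
$\eta=(c+cu)/2$ take values in $\bbZ$, and
$$
\xi u=-\xi\ ,\qquad\eta u=\eta\ ,\qquad\tau u\equiv\tau+\xi+\eta\ .
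$$
Define $b\colon M\otimes M\to\bbQ/\bbZ$ by
$$
b(m\otimes m')=\tfrac14(\xi\xi'+\xi\eta'-\eta\xi')+\tfrac12(\tau\xi'+\xi\tau')\ ,
$$
where unprimed and primed letters denote values at $m$ and $m'$. Substituting the three identities above
gives $b(um'\otimes m)=b(m\otimes m')$. So $b$ is defined on $L(\G)$.

Since $\e_{\G_0}$ is torsion, $\eta(x)=c(\e_{\G_0})/2=0$. Hence $\xi(x)=c(x)\equiv\tau(\e_{\G_0})=1$ modulo
$2$, by Lemma~\ref{SS:rho}. We conclude that $b(\e_\G)=\xi(x)^2/4=1/4$ in $\bbQ/\bbZ$, and so $4$ divides $o$.


\begin{thebibliography}{99}

\bibitem{BLR} A. Bartels, W. L\"uck and H. Reich, \emph{On the Farrell--Jones Conjecture and its
applications}, J. Topol. \textbf{1} (2008), 57--86.

\bibitem{BR} A. Bartels and H. Reich, \emph{Coefficients for the Farrell--Jones Conjecture},
Adv. Math. \textbf{209} (2007); arXiv:math/0510602.

\bibitem{BL} K. A. Brown and M. Lorenz, \emph{Colimits of functors, and Grothendieck groups of
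infinite group algebras}, J. Algebra (1994).

\bibitem{BT} K. S. Brown and J. Th\'evenaz, \emph{A generalization of Sylow's third theorem},
J. Algebra \textbf{115} (1988), 414--430.

\bibitem{DQR} J. F. Davis, F. Quinn and H. Reich, \emph{Algebraic $K$-theory over the infinite
dihedral group: a controlled topology approach}, J. Topol. \textbf{4} (2011); arXiv:1002.3702.

\bibitem{hall} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936),
134--151.

\bibitem{isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{kropholler} P. H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra
\textbf{90} (1993), 55--67.

\bibitem{KMN} P. H. Kropholler, C. Mart\'{\i}nez-P\'erez and B. E. A. Nucinkis, \emph{Cohomological
finiteness conditions for elementary amenable groups}, J. Reine Angew. Math. \textbf{637} (2009),
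49--62.

\bibitem{KM} P. H. Kropholler and B. Moselle, \emph{A family of crystallographic groups with
$2$-torsion in $K_0$ of the rational group algebra}, Proc. Edinburgh Math. Soc. \textbf{34} (1991).

\bibitem{leary} I. J. Leary, \emph{The Euler class of a Poincar\'e duality group}, Proc. Edinburgh
Math. Soc. \textbf{45} (2002), 421--448.

\bibitem{lorenz} M. Lorenz, \emph{On Euler classes of abelian-by-finite groups},
arXiv:math/0112129.

\bibitem{LR} W. L\"uck and H. Reich, \emph{The Baum--Connes and the Farrell--Jones Conjectures in
$K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005; numbering as in arXiv:math/0402405.

\bibitem{MP} C. Mart\'{\i}nez-P\'erez, \emph{Subgroup posets, Bredon cohomology and equivariant Euler
characteristics}, arXiv:1111.3772.

\bibitem{moody} J. A. Moody, \emph{Brauer induction for $G_0$ of certain infinite groups}, J. Algebra
\textbf{122} (1989), 1--14.

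\bibitem{rosset} S. Rosset, \emph{A vanishing theorem for Euler characteristics}, Math. Z.
\textbf{185} (1984), 211--215.

\bibitem{thomason} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Algebraic
Topology and Algebraic $K$-theory, Ann. of Math. Stud. \textbf{113}, Princeton, 1987, 539--563.

\bibitem{waldhausen} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products},
Ann. of Math. \textbf{108} (1978), 135--256.

\bibitem{wegner} C. Wegner, \emph{The Farrell--Jones Conjecture for virtually solvable groups},
J. Topol. \textbf{8} (2015); arXiv:1308.2432.

\end{thebibliography}

\end{document}
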